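\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}

\title{Weyl Group Symmetries of Global Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every irreducible representation $V^{\lambda}$ of a complex simple Lie algebra, the group of Weyl group elements that permute the global basis up to scalars is determined. In rank at least two, this group is larger than $\{1,w_0\}$ if and only if $\lambda$ is a multiple of a cominuscule fundamental weight or has level one.

Thus Rhoades's theorem on the long cycle has an analogue for every cominuscule weight, and it has a converse in every type. In particular, the representations whose global bases are permuted by a Coxeter element are classified.
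\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

When a group element permutes a basis, its trace counts fixed points. Two well-known theorems on tableaux arise by applying this principle to the global (or canonical) bases of Kashiwara and Lusztig. The long element $w_0 \in \mathfrak{S}_k$ acts, up to sign, by evacuation on the upper global basis of every irreducible $GL_k(\C)$-representation (Berenstein--Zelevinsky \cite{BZ}), and this gives Stembridge's $q=-1$ phenomenon \cite{Stembridge}. If the highest weight is a rectangle, the long cycle acts, up to sign, by promotion, and this gives Rhoades's cyclic sieving theorem \cite{Rhoades}.

Rush \cite{Rush} deduced the second statement from the first by restricting global bases to a Levi subalgebra, and showed by example that the argument and its conclusion can fail for a nonrectangular shape. His work suggests a general question: \textit{which elements of the Weyl group permute which global bases?}

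The long element does so in all types (Lusztig \cite{Lusztig}). Other elements have mostly been studied modulo lower-order terms. Halacheva, Licata, Losev, and Yacobi \cite{HLLY} showed that long elements of parabolic subgroups act by perverse equivalences, and Gossow and Yacobi \cite{GY} showed that separable elements act by bijections up to lower-order terms. A trace computation, however, needs those terms to vanish. The question is especially pressing for multiples of minuscule weights, where cyclic sieving was proved in height one by Rush and Shi \cite{RS} and conjectured in all heights by Hopkins \cite{Hopkins}. For Cartan squares, Rush \cite{Rush2} recently constructed bases permuted by Coxeter elements by means of quivers.

We answer the question for all highest weights in all types.

\subsection{The classification}

Let $G$ be a simply connected simple complex group of rank $n$, with maximal torus $T$ and Weyl group $W$. For a dominant weight $\lambda$, let $\Sigma(\lambda)$ be the group of all $w \in W$ whose lifts to $G$ permute the lines spanned by the lower global basis of $V^{\lambda}$ at $q=1$. The upper global basis, being dual, yields the same group.

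Nothing is lost by considering only $W$. If $\lambda \neq 0$, then $T$ is the identity component of the subgroup of $G$ fixing each of these lines, so any element of $G$ permuting them normalizes $T$.

Let $\Pi$ be the set of simple roots and $\theta$ the highest root. The \textit{level} of $\lambda$ is $\langle \lambda, \theta^{\vee} \rangle$. The fundamental weight $\omega_a$ is \textit{cominuscule} if $\alpha_a$ has coefficient $1$ in $\theta$. Let $\Omega \subset W$ be the stabilizer of $\Pi \cup \{-\theta\}$. In type $A$, it is generated by the long cycle. We number nodes as in Bourbaki \cite{Bourbaki}, and for a signed permutation $w$ we write $\bar{w}$ for the underlying permutation.

\begin{thm} \label{main}
Let $n \geq 2$ and $\lambda \neq 0$. Then $\Sigma(\lambda) = \{1, w_0\}$ unless $\lambda$ is a multiple of a cominuscule weight or has level one. In those cases, either all weight spaces of $V^{\lambda}$ are one-dimensional and $\Sigma(\lambda) = W$, or, up to a diagram automorphism, $\lambda$ appears in the following table, in which $m \geq 2$.
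\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
Type & $\lambda$ & $\Sigma(\lambda)$ & Order \\ \hline
$A_n$ & $m\omega_a$, \ $1<a<n$ & $\langle \Omega, w_0 \rangle$ & $2n+2$ \\
$C_n$, \ $n \geq 3$ & $m\omega_n$ & $\langle \Omega, w_0 \rangle$ & $4$ \\
$D_n$, \ $n \geq 5$ & $m\omega_n$ & $\langle \Omega, w_0 \rangle$ & $8$ \\
$E_6$ & $m\omega_1$ & $\langle \Omega, w_0 \rangle$ & $6$ \\
$E_7$ & $m\omega_7$ & $\langle \Omega, w_0 \rangle$ & $4$ \\ \hline
$B_n$, \ $n \geq 2$ & $m\omega_1$ & $\{w : \bar{w} = 1\}$ & $2^n$ \\
$D_n$, \ $n \geq 4$ & $m\omega_1$ & $\{w : \bar{w} \text{ is monotone}\}$ & $2^n$ \\ \hline
$C_n$ & $\omega_k$, \ $1<k<n$ & $\{w : \bar{w} \text{ is monotone}\}$ & $2^{n+1}$ \\
$C_n$, \ $n \geq 4$ & $\omega_n$ & $\{w : \bar{w} \text{ is dihedral}\}$ & $2^{n+1}n$ \\
$F_4$ & $\omega_4$ & a conjugate of $W(B_4)$ & $384$
\end{tabular}
\end{center}
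\medskip

Here a permutation is \textit{dihedral} if it is a symmetry of the polygon with vertices $1, \ldots, n$. In type $A$, the theorem says that, apart from symmetric powers, exterior powers, and their duals, the only symmetries are those generated by evacuation and, for rectangles, promotion.

\begin{cor} \label{coxeter}
Let $\lambda \neq 0$. The group $\Sigma(\lambda)$ contains a Coxeter element if and only if one of the following holds:
\begin{itemize}
\item all weight spaces of $V^{\lambda}$ are one-dimensional;
\item $G$ has type $A$ and $\lambda$ is a multiple of a fundamental weight;
\item $G$ has type $C_n$ and $\lambda = \omega_n$.
\end{itemize}
\end{cor}

In particular, outside type $A$, no Coxeter element permutes the global basis of $V^{m\omega}$ when $\omega$ is minuscule and $m \geq 2$. A different basis, such as that of \cite{Rush2}, is necessary.

\subsection{The method}

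If $w \in \Sigma(\lambda)$, the global basis is compatible with the $\mathfrak{sl}_2$-subalgebra of each root $w\alpha_i$. We call roots with this property \textit{adapted}. The property survives three operations: lowering $\lambda$, restricting to a Levi subalgebra, and passing to a face of the weight polytope. These reduce the upper bounds in Theorem~\ref{main} to computations in a few small weight spaces.

The cominuscule symmetries come from the theorem of Kimura and Oya \cite{KO} on quantum twist maps. In type $A$ they are Rhoades's. Their combinatorial counterparts in other types are the diagram automorphisms of Kirillov--Reshetikhin crystals (cf. \cite{FOS, JS}). Our results concern whole representations; we do not classify the symmetries of a single weight space, such as a Specht module with its Kazhdan--Lusztig basis.

Section 2 collects the known results we use, and section 3 develops the reductions. Section 4 establishes the table. Section 5 treats all other weights and completes the proof.

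\section{Background}

\subsection{Roots and weights}

Let $\Phi$ be the root system, $I$ the set of nodes, and $e_{\alpha}$ a root vector for each $\alpha \in \Phi$. Let $e_i, f_i$ be the Chevalley generators, and set $f_i^{(r)} := f_i^r/r!$. We use the coordinates $\ep_i$ of \cite{Bourbaki}, and $\dot{w}$ denotes a lift of $w$ to $G$. For dominant weights $\lambda$ and $\lambda'$, write $\lambda \succeq \lambda'$ if $\lambda - \lambda'$ is dominant.

For $J \subset I$, let $\Phi_J$, $W_J$, $w_J$, and $\mathfrak{l}_J$ be the corresponding root system, Weyl group, long element, and Levi subalgebra. Let $\lambda_J$ be the restriction of $\lambda$ to $[\mathfrak{l}_J, \mathfrak{l}_J]$, and, if $J$ is connected, let $\theta_J$ be the highest root of $\Phi_J$. Set $W^J := \{u \in W : u\Phi_J^+ \subset \Phi^+\}$, so that $W = W^J W_J$.

The nonidentity elements of $\Omega$ are the elements $w_{I \setminus a} w_0$ with $\omega_a$ cominuscule. Sending $w_{I \setminus a}w_0$ to $\omega_a^{\vee}$ identifies $\Omega$ with the coweight lattice modulo the coroot lattice. The $\Omega$-orbit of $-\theta$ consists of $-\theta$ and the corresponding roots $\alpha_a$ (cf. \cite[VI.2.3]{Bourbaki}).

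\subsection{Global bases}

Write $V := V^{\lambda}$, and let $\mathsf{G}^{\lambda}$ be its lower global basis at $q=1$. A \textit{basis line} is a line spanned by an element of $\mathsf{G}^{\lambda}$, and a subspace is \textit{based} if it is a sum of basis lines. Weight spaces are based, as are sums and intersections of based subspaces.

\begin{prop}[Kashiwara \cite{Kashiwara}; Lusztig \cite{Lusztig}, 14.3.2, 14.4.11, 21.1.2, 27.1.7--8] \label{facts}
The following assertions hold.
\begin{enumerate}
\item $w_0 \in \Sigma(\lambda)$.
\item The subspaces $f_i^r V$ are based. If $b \in \mathsf{G}^{\lambda}$ lies in $f_i^r V$ but not in $f_i^{r+1}V$, then $b \equiv f_i^{(r)} b'$ modulo $f_i^{r+1} V$ for some $b' \in \mathsf{G}^{\lambda}$.
\item If $\lambda \succeq \lambda'$, there is a surjection $V^{\lambda} \to V^{\lambda'}$ that commutes with every $f_i$ and sends $\mathsf{G}^{\lambda}$ into $\mathsf{G}^{\lambda'} \cup \{0\}$.
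\item As an $\mathfrak{l}_J$-module, $V$ has a composition series of based submodules such that the basis induced on each factor is its lower global basis.
\end{enumerate}
\end{prop}

Dualizing (2), we see that $\ker e_i^r$ is spanned by elements of the upper global basis.

\subsection{Quantum twist maps}

Let $N \subset G$ be the maximal unipotent subgroup corresponding to $\Phi^+$, and $N_J$ the subgroup corresponding to $\Phi_J^+$. Let $v_{\lambda}^*$ be the functional on $V$ that takes the coefficient of the highest weight vector. The embedding
\[\iota \colon V \to \C[N], \qquad \iota(v)(x) := v_{\lambda}^*(xv),\]
sends the upper global basis into the dual canonical basis.

For $w \in W$, the quantum unipotent subgroup attached to $w$ is spanned by a subset of the dual canonical basis (Kimura \cite{Kimura}). Let $A(w) \subset \C[N]$ be its specialization at $q=1$. Then $A(w_J w_0)$ is the algebra of left $N_J$-invariant functions (cf. \cite{GLS2}). The side is a matter of convention, since the antiautomorphism fixing each $e_i$ preserves the canonical basis.

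The next theorem is the specialization of a result on the twist maps of Lenagan and Yakimov \cite{LY}.

\begin{thm}[Kimura--Oya \cite{KO}] \label{twist}
There is an algebra isomorphism $A(w^{-1}) \to A(w)$ that acts on weights by $-w$ and restricts to a bijection of dual canonical bases.
\end{thm}

\section{Adapted Roots}

\subsection{Faces}

We say that $w \in W$ \textit{transports} a weight $\mu$ of $V$ if $\dot{w}$ carries the basis lines of $V_{\mu}$ to basis lines. Thus $w \in \Sigma(\lambda)$ if and only if $w$ transports every weight.

\begin{lem} \label{transport}
If $\mu + \alpha_i$ or $\mu - \alpha_i$ is not a weight of $V$, then $s_i$ transports $\mu$.
\end{lem}

\begin{proof}
Exchanging $\mu$ and $s_i\mu$ if necessary, assume that $\mu + \alpha_i$ is not a weight, and set $r := \langle \mu, \alpha_i^{\vee} \rangle$. Then $\dot{s}_i$ acts on $V_{\mu}$ as a multiple of $f_i^{(r)}$, and $V_{s_i\mu} = f_i^r V_{\mu}$ meets $f_i^{r+1}V$ in zero. Apply Proposition~\ref{facts}(2).
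\end{proof}

Let $V_J$ be the sum of the spaces $V_{\mu}$ with $\lambda - \mu$ in the span of $\Phi_J$. It is the irreducible $\mathfrak{l}_J$-module of highest weight $\lambda$. By Proposition~\ref{facts}(4), its basis lines are those of its own global basis.

\begin{lem} \label{face}
Let $u \in W^J$. Then $u$ transports every weight of $V_J$. Consequently, if $w \in \Sigma(\lambda)$ and $wu = u'v$ with $u' \in W^J$ and $v \in W_J$, then $v \in \Sigma(\lambda_J)$.
\end{lem}

\begin{proof}
We induct on the length of $u$. Write $u = s_i u_1$ with $u_1$ shorter, so that $u_1 \in W^J$. The root $\beta := u_1^{-1}\alpha_i$ is positive and $u\beta$ is negative, so $\beta \notin \Phi_J$. If $\mu$ is a weight of $V_J$, it follows that $u_1\mu + \alpha_i = u_1(\mu + \beta)$ is not a weight of $V$, and Lemma~\ref{transport} applies. For the second claim, write $v = (u')^{-1}wu$.
\end{proof}

Call $\lambda$ \textit{rigid} if $\Sigma(\lambda) = \{1, w_0\}$.

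\begin{lem} \label{spread}
Suppose that $J$ is connected, $|J| \geq 2$, and $\lambda_J$ is rigid.
\begin{enumerate}
\item If $w \in \Sigma(\lambda)$ and $\Psi$ is $W$-conjugate to a subsystem of $\Phi_J$, then all roots in $w(\Psi \cap \Phi^+)$ have the same sign.
\item If every root length of $\Phi$ occurs in $\Phi_J$, then $\lambda$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $u \in W^J$ with $\Psi \cap \Phi^+ \subset u\Phi_J^+$. By Lemma~\ref{face}, $wu$ equals $u'$ or $u'w_J$ for some $u' \in W^J$.

(2) It suffices to show that all $w\alpha_i$ have the same sign. If $\Phi$ is simply laced, the subsystems spanned by two adjacent simple roots are all conjugate, so (1) applies to each. In types $B_n$ and $C_n$, assertion (1) applies to the roots in each coordinate plane $\langle \ep_i, \ep_j \rangle$. These planes contain all roots and are linked by the coordinate axes. In type $F_4$, use this argument in the subdiagrams $B_3$ and $C_3$. In type $G_2$, we have $J = I$.
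\end{proof}

\subsection{Inheritance}

\begin{df}
A root $\alpha$ is \textit{adapted} to $\lambda$ if $e_{-\alpha}^r V^{\lambda}$ is based for all $r \geq 0$.
\end{df}

By the representation theory of $\mathfrak{sl}_2$, the powers of $e_{\alpha}$ and of $e_{-\alpha}$ cut out the same subspaces of each weight space. Hence $\alpha$ is adapted if and only if $-\alpha$ is. Simple roots are adapted, and $\Sigma(\lambda)$ permutes the adapted roots.

\begin{lem} \label{inherit}
Let $\alpha$ be adapted to $\lambda$.
\begin{enumerate}
\item If $\lambda \succeq \lambda'$, then $\alpha$ is adapted to $\lambda'$.
\item If $\alpha \in \Phi_J$, then $\alpha$ is adapted to the highest weight of every irreducible $\mathfrak{l}_J$-constituent of $V$.
\item If $\alpha = u\beta$ with $u \in W^J$ and $\beta \in \Phi_J$, then $\beta$ is adapted to $\lambda_J$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\alpha$ is positive.

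(1) The surjection of Proposition~\ref{facts}(3) maps $e_{-\alpha}^r V^{\lambda}$ onto $e_{-\alpha}^r V^{\lambda'}$, and it maps based subspaces onto based subspaces.

(2) Let $M/M'$ be a factor of the series in Proposition~\ref{facts}(4). By complete reducibility, $e_{-\alpha}^r M = M \cap e_{-\alpha}^r V$. This subspace is based, and so is its image in $M/M'$.

(3) We have $\dot{u}(e_{-\beta}^r V_J) = \dot{u}V_J \cap e_{-\alpha}^r V$. Apply Lemma~\ref{face}.
\end{proof}

\begin{lem} \label{bound}
Let $n \geq 2$ and $\lambda \succeq \lambda'$, and let $S$ be the set of positive roots adapted to $\lambda'$.
\begin{enumerate}
\item If $S = \Pi$, then $\lambda$ is rigid.
\item If $S \subset \Pi \cup \{\theta\}$, then $\Sigma(\lambda) \subset \langle \Omega, w_0 \rangle$.
\item In type $C_n$ with $n \geq 3$, if every short root in $S$ is simple, then $\Sigma(\lambda) \subset \langle \Omega, w_0 \rangle$. If also $\theta \notin S$, then $\lambda$ is rigid.
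\end{enumerate}
\end{lem}

\begin{proof}
Let $w \in \Sigma(\lambda)$. By Lemma~\ref{inherit}(1), $w\Pi \subset \pm S$. Distinct elements of $\widetilde{\Pi} := \Pi \cup \{-\theta\}$ have nonpositive inner product, so $w$ cannot send two adjacent simple roots into $\widetilde{\Pi}$ and $-\widetilde{\Pi}$, respectively. Replacing $w$ by $ww_0$ if necessary, we may therefore assume that $w\Pi \subset \Pi$ in (1), that $w\Pi \subset \widetilde{\Pi}$ in (2), and that $w$ permutes $\alpha_1, \ldots, \alpha_{n-1}$ in (3).

In (1), it follows that $w = 1$. In (2), the element of $\widetilde{\Pi}$ omitted by $w\Pi$ is an integer combination of the others, so it lies in the $\Omega$-orbit of $-\theta$. Hence $w\Pi = \gamma\Pi$ for some $\gamma \in \Omega$, and $w = \gamma$. In (3), either $w = 1$ or $w$ is the element $\ep_i \mapsto -\ep_{n+1-i}$ of $\Omega$, which sends $\alpha_n$ to $-\theta$.
\end{proof}

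\subsection{Two zero weight spaces}

In the classical types, let $x_i$ and $y_i$ be vectors of weights $\ep_i$ and $-\ep_i$ in the defining representation. In type $B$, let $z$ be a vector of weight zero.

\begin{lem} \label{zero}
The following assertions hold.
\begin{enumerate}
\item Every positive root adapted to $\theta$ is simple. Hence every $\lambda \succeq \theta$ is rigid.
\item In types $B_n$ $(n \geq 2)$ and $D_n$ $(n \geq 3)$, every positive root adapted to $2\ep_1$ is of the form $\ep_i \pm \ep_{i+1}$ or $\ep_n$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $e_{-\alpha}V \cap V_0 = e_{-\alpha}V_{\alpha}$ is a line for each root $\alpha$. The lines attached to simple roots are basis lines and span $V_0$, so there are no other basis lines in $V_0$.

In (1), the line attached to $\alpha$ is spanned by its coroot. In (2), realize $V$ in the symmetric square of the defining representation. The line attached to $\ep_i \pm \ep_j$ is spanned by a binomial with terms $x_iy_i$ and $x_jy_j$, and the line attached to $\ep_i$ by a binomial with terms $x_iy_i$ and $z^2$.
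\end{proof}

\begin{exam}
The representation of $\mathfrak{sl}_3$ of shape $(2,1)$ is the adjoint representation. The long cycle sends a simple root to $-\theta$, which is not adapted. This accounts for the failure observed in \cite{Rush}.
\end{exam}

\section{Symmetries of Global Bases}

\subsection{Cominuscule weights}

\begin{thm} \label{omega}
If $\omega_a$ is cominuscule and $m \geq 1$, then $\Omega \subset \Sigma(m\omega_a)$.
\end{thm}

\begin{proof}
Set $\lambda := m\omega_a$ and $J := I \setminus a$. We first show that $w_J \in \Sigma(\lambda)$.

Let $L$ be the Levi subgroup and $U \subset N$ the unipotent radical attached to $J$. Since $\omega_a$ is cominuscule, $U$ is abelian and its Lie algebra $\mathfrak{u}$ is an irreducible $L$-module. Restriction to $U$ identifies $A := A(w_Jw_0)$ with $\Sym(\mathfrak{u}^*)$, on which $L$ acts by conjugation. The line $\C v_{\lambda}^*$ is $L$-stable. Hence $\iota$ maps $V$ into $A$, and is $L$-equivariant up to the character $\lambda$.

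Set $w := w_Jw_0$. The diagram automorphism $-w_0$ gives an isomorphism $A(w) \to A(w^{-1})$. Composing it with that of Theorem~\ref{twist}, we obtain an algebra automorphism $\phi$ of $A$ that permutes the dual canonical basis and acts on weights by $w_J$. In particular, $\phi$ preserves $\mathfrak{u}^*$.

The module $\mathfrak{u}^*$ lies in $\iota(V)$ and has one-dimensional weight spaces. For $j \in J$, let $F_0, \ldots, F_d$ be the basis vectors along an $\alpha_j$-string in $\mathfrak{u}^*$. The dual of Proposition~\ref{facts}(4) gives
\[e_jF_r = rF_{r-1} \quad \text{and} \quad f_jF_r = (d-r)F_{r+1}.\]
Define $j'$ by $\alpha_{j'} = -w_J\alpha_j$. Since $\phi$ carries $\alpha_j$-strings to reversed $\alpha_{j'}$-strings, we have $\phi e_j = f_{j'}\phi$ and $\phi f_j = e_{j'}\phi$ on $\mathfrak{u}^*$. A suitable lift $\dot{w}_J \in L$ satisfies the same relations. By Schur's lemma, $\phi = c\,\dot{w}_J$ on $\mathfrak{u}^*$ for some scalar $c$, whence $\phi = c^r\dot{w}_J$ on $\Sym^r(\mathfrak{u}^*)$. Thus $w_J \in \Sigma(\lambda)$.

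It follows that $\Sigma(\lambda)$ contains $w_Jw_0$. This element generates $\Omega$, except possibly in types $A$ and $D$. There we pass to a larger group and use Lemma~\ref{face}.

For $\mathfrak{sl}_k$, choose $k' \geq k$ coprime to $a$. The long cycle of $\mathfrak{S}_{k'}$ lies in the group $\Sigma(m\omega_a)$ for $\mathfrak{sl}_{k'}$. Apply Lemma~\ref{face} to the subdiagram $\{1, \ldots, k-1\}$ and a permutation $u$ with $u(i) = i$ for $i<k$ and $u(k) = k'$. The resulting $v$ is the long cycle of $\mathfrak{S}_k$.

For a spin node of $D_n$, the element $w_Jw_0$ generates $\Omega$ if $n$ is odd. If $n$ is even, we also need the element negating the first and last coordinates. That element is available in $D_{n+1}$, and Lemma~\ref{face}, with the subdiagram $\{2, \ldots, n+1\}$ and $u = s_1$, yields it in $D_n$. Finally, the weights $m\omega_1$ of $D_n$ are covered by Proposition~\ref{quadric} below if $m \geq 2$, and $\Sigma(\omega_1) = W$.
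\end{proof}

\begin{prop} \label{comin}
In the first five rows of the table, $\Sigma(\lambda) = \langle \Omega, w_0 \rangle$.
\end{prop}

\begin{proof}
Write $\lambda = m\omega_a$. By Theorem~\ref{omega} and Lemma~\ref{bound}, it suffices to bound the set of roots adapted to $2\omega_a$.

Suppose first that $\Phi$ is simply laced. Let $J$ be a subdiagram of type $D_r$ in which $a$ is the node of the defining representation, where $r = 3, 4, 5, 6$ in types $A_n$, $D_n$, $E_6$, $E_7$, respectively. Let $\Phi' \subset \Phi_J$ be the subsystem of type $D_3 = A_3$ supported on the last three coordinates of $D_r$.

Let $\alpha$ be a positive root that is neither simple nor highest. We claim that $\alpha$ has height two in some conjugate $\Psi$ of $\Phi'$, with respect to the positive system $\Psi \cap \Phi^+$.

In types $A$ and $E$, write $\alpha = \beta + \gamma$ with $\beta, \gamma \in \Phi^+$, and choose a simple root $\delta$ with $\alpha + \delta \in \Phi$. The pairings of $\delta^{\vee}$ with $\beta$ and $\gamma$ are at least $-1$ and sum to $-1$, so they are $0$ and $-1$ in some order. Thus $\beta, \gamma, \delta$ are the simple roots of a subsystem of type $A_3$. All such subsystems are conjugate in these types (cf. Carter \cite{Carter}).

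In type $D_n$ with $n \geq 5$, the conjugates of $\Phi'$ are the subsystems of type $A_3$ involving four coordinates. If $\alpha = \ep_i - \ep_j$, take the simple roots
\[\ep_i - \ep_{i+1}, \quad \ep_{i+1} - \ep_j, \quad \ep_j + \ep_l,\]
where $l$ is any fourth index. If $\alpha = \ep_i + \ep_j$ with $i<j$, take
\[\ep_i - \ep_k, \quad \ep_k + \ep_j, \quad \ep_l - \ep_j,\]
where $k>i$ and $l<j$ are distinct and lie outside $\{i,j\}$. There is a candidate for $k$ because $\alpha$ is not simple, and one for $l$ because $\alpha \neq \theta$. They can be chosen distinct because each of the $n-2$ other indices is a candidate for at least one. This proves the claim.

Now write $\Psi = u\Phi''$, where $u \in W^J$ and $\Phi'' \in W_J\Phi'$. Then $\Phi''$ is supported on three coordinates $p<q<s$ of $D_r$, and $u^{-1}\alpha$, having height two in $\Phi''$, equals $\ep_p \pm \ep_s$. By Lemmas~\ref{inherit}(3) and~\ref{zero}(2), $\alpha$ is not adapted to $2\omega_a$. Lemma~\ref{bound}(2) applies.

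Suppose next that $\Phi$ has type $C_n$. For $J = \{n-1,n\}$, the weight $(2\omega_n)_J$ is the weight $2\ep_1$ of $B_2$. For $i<j$, the root $\ep_i + \ep_j$ is the nonsimple short positive root in a conjugate of $\Phi_J$, so the same two lemmas show that it is not adapted.

Furthermore, $V^{\omega_n}$ has $\mathfrak{gl}_n$-highest weight vectors of weights $(1,-1,\ldots,-1)$ and $(1,\ldots,1,-1)$. Their product in the domain $\bigoplus_r V^{r\omega_n}$ is a $\mathfrak{gl}_n$-highest weight vector of weight $2\ep_1 - 2\ep_n$. By Lemmas~\ref{inherit} and~\ref{zero}(1), the root $\ep_i - \ep_j$ is adapted to $2\omega_n$ only if $j = i+1$. Lemma~\ref{bound}(3) applies.
\end{proof}

\subsection{Quadrics}

In types $B_n$ and $D_n$, normalize the invariant quadric $Q$ to be $z^2 + \sum_i x_iy_i$ and $\sum_i x_iy_i$, respectively. Then $R := \bigoplus_m V^{m\omega_1}$ is the symmetric algebra of the defining representation modulo $Q$, and it is a domain. Set $S_k := x_1y_1 + \cdots + x_ky_k$. Let $r := n$ in type $B_n$ and $r := n-1$ in type $D_n$.

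Each weight space of $V^{m\omega_1}$ has the form $M \cdot \C[S_1, \ldots, S_r]_d$, where the subscript denotes the homogeneous part of degree $d$, and $M$ is a monomial divisible by no $x_iy_i$ and not by $z^2$. The basis below is familiar from the cluster structure on quadrics (cf. \cite{GLS1}).

\begin{prop} \label{quadric}
Up to scalars, the upper global basis consists of the elements $MS_1^{d_1} \cdots S_r^{d_r}$. For $m \geq 2$, the group $\Sigma(m\omega_1)$ is as stated in the table.
\end{prop}

\begin{proof}
For nonzero $g \in R$, let $\delta_k(g)$ be the largest $t$ with $e_k^tg \neq 0$. Since $e_k$ is a locally nilpotent derivation of a domain, $\delta_k$ is additive on products. For $k \leq r$, the operator $e_k$ annihilates $S_j$ for $j \neq k$, but not $S_k$. Hence
\[\delta_k(MP) = \delta_k(M) + \delta_k(S_k)\deg_{S_k}P \qquad (0 \neq P \in \C[S_1, \ldots, S_r]).\]
Thus the condition $\deg_{S_k}P \leq d_k$ defines a subspace of the weight space that is spanned by upper global basis elements. If $d_1 + \cdots + d_r = d$, these $r$ subspaces intersect in the line spanned by $MS_1^{d_1} \cdots S_r^{d_r}$. This proves the first claim.

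A lift $\dot{w}$ permutes the products $x_iy_i$ according to $\bar{w}$, and it permutes the monomials $M$ up to scalars. For $m \geq 2$, it follows that $w \in \Sigma(m\omega_1)$ if and only if $\dot{w}$ permutes the lines $\C S_k$. In type $B$, this means that each $\bar{w}\{1, \ldots, k\}$ is an initial segment, so that $\bar{w} = 1$. In type $D$, where $S_n = 0$, it means that each is an initial or final segment, so that $\bar{w}$ is monotone.
\end{proof}

\subsection{Weights of level one}

In type $C_n$, realize $V^{\omega_k}$ in $\bigwedge^k \C^{2n}$, with $f_ix_i = x_{i+1}$ and $f_iy_{i+1} = -y_i$ for $i<n$. Set $z_i := x_i \wedge y_i$.

A \textit{diagram} on the points $1, \ldots, n$ consists of noncrossing arcs with distinct endpoints, $n-k$ blank points, none of which lies beneath an arc, and a mark $x$ or $y$ on each remaining point. Its \textit{line} is spanned by the wedge product of the factors $z_i - z_j$ for the arcs $\{i,j\}$ and the factors $x_i$ or $y_i$ for the marked points. The global basis of $V^{\omega_k}$ is known (cf. Lecouvey \cite{Lecouvey}); we include a proof of the description we need.

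\begin{prop} \label{symplectic}
The basis lines of $V^{\omega_k}$ are the lines of the diagrams, and $\Sigma(\omega_k)$ is as stated in the table.
\end{prop}

\begin{proof}
We show by downward induction on weight that each $b \in \mathsf{G}^{\omega_k}$ spans the line of a diagram. This is clear for the highest weight vector. Any other $b$ lies in $\sum_i f_iV$, hence in some $f_iV$. Let $r \geq 1$ be maximal with $b \in f_i^rV$, let $b'$ be as in Proposition~\ref{facts}(2), and let $\mu$ be the weight of $b'$. The maximality of $r$ implies $\langle \mu, \alpha_i^{\vee} \rangle \geq r$. No weight of $V$ pairs with $\alpha_i^{\vee}$ to more than $2$, so $\mu + \alpha_i$ is not a weight, and $b = f_i^{(r)}b'$.

If $r = \langle \mu, \alpha_i^{\vee} \rangle$, then $b$ is proportional to $\dot{s}_ib'$. The reflection either changes the mark at $n$ or exchanges two neighboring points, at least one of which is marked. Otherwise $r=1$, the points $i$ and $i+1$ are marked $x$ and $y$, and the identity $f_i(x_i \wedge y_{i+1}) = z_{i+1} - z_i$ replaces their marks by an arc. In each case we obtain a diagram.

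The number of diagrams with $j$ arcs and prescribed marks is $\binom{t}{j} - \binom{t}{j-1}$, where $t = n-k+2j$. Since $\bigwedge^k \C^{2n} \cong V^{\omega_k} \oplus \bigwedge^{k-2}\C^{2n}$, this is also the dimension of the corresponding weight space. Hence every diagram occurs.

Distinct matchings give nonproportional products $\prod (z_i - z_j)$. Therefore $w \in \Sigma(\omega_k)$ if and only if $\bar{w}$ carries diagrams to diagrams. Monotone permutations always do so, and dihedral permutations do so when $k=n$.

Conversely, let $w \in \Sigma(\omega_k)$. If $1<k<n$, the diagrams with one arc show that $\bar{w}$ is monotone on each set of $n-k+2 \geq 3$ points, so it is monotone. If $k = n \geq 4$, the diagrams with two arcs show that $\bar{w}$ preserves the crossing relation on the chords of the $n$-gon. The sides are the chords crossing no other, so $\bar{w}$ is dihedral.
\end{proof}

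\begin{exam}
Set $n = k = 4$. The only weight space of dimension greater than one is the zero weight space, whose basis lines are spanned by $(z_1-z_2)(z_3-z_4)$ and $(z_1-z_4)(z_2-z_3)$. The Coxeter element $s_1s_2s_3s_4$ exchanges these lines.
\end{exam}

\begin{prop} \label{f4small}
In type $F_4$, the group $\Sigma(\omega_4)$ is a conjugate of $W(B_4)$.
\end{prop}

\begin{proof}
The nonzero weights are the short roots, each of multiplicity one, and $\dim V_0 = 2$. The subgroup $W(D_4)$ generated by the long reflections acts trivially on $V_0$. It has three orbits of short roots, which $W$ permutes through $\mathfrak{S}_3$, and the line $e_{-\alpha}V_{\alpha}$ depends only on the orbit of $\alpha$. The lines attached to $\alpha_3$ and $\alpha_4$ span $V_0$, so they are the two basis lines. By symmetry, all three lines are distinct. Hence $\Sigma(\omega_4)$ is the stabilizer of the third orbit.
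\end{proof}

\section{Proof of the Classification Theorem}

\subsection{Small weights}

Most weights are shown to be rigid by Lemmas~\ref{spread} and~\ref{zero}(1). The next three lemmas supply the base cases that these miss.

\begin{lem} \label{ends}
In types $B_n$ $(n \geq 2)$ and $C_n$ $(n \geq 3)$, every $\lambda \succeq \omega_1 + \omega_n$ is rigid.
\end{lem}

\begin{proof}
Set $V := V^{\omega_1 + \omega_n}$. Then $V^{\omega_1} \otimes V^{\omega_n} = V \oplus V'$, where $V' = V^{\omega_n}$ in type $B$ and $V' = V^{\omega_{n-1}}$ in type $C$. For an extremal weight $\mu$ of $V'$, let $X_{\mu}$ be the set of weights $\xi$ of $V^{\omega_1}$ such that $\mu - \xi$ is a weight of $V^{\omega_n}$. Explicitly, there are signs $\sigma_i$, and in type $C$ an index $p$, such that
\begin{align*}
\mu &= \tfrac12 \textstyle\sum_i \sigma_i\ep_i, & X_{\mu} &= \{\sigma_i\ep_i\}_i \cup \{0\} && \text{in type } B; \\
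\mu &= \textstyle\sum_{i \neq p} \sigma_i\ep_i, & X_{\mu} &= \{\sigma_i\ep_i\}_{i \neq p} \cup \{\pm\ep_p\} && \text{in type } C.
\end{align*}
All the weights $\xi$ and $\mu - \xi$ have multiplicity one. Thus the $\mu$-weight space of the tensor product has a basis of pure tensors $t_{\xi}$, indexed by the $n+1$ elements of $X_{\mu}$, and $\dim V_{\mu} = n$.

Let $\{\xi, \eta\}$ be a pair in $X_{\mu}$. Then $\beta := \xi - \eta$ is a root, and we may order the pair so that $\mu + \beta$ has a coordinate of absolute value $3/2$ in type $B$, or $2$ in type $C$. This weight has multiplicity one in the tensor product and does not occur in $V'$. Hence $e_{-\beta}V \cap V_{\mu}$ is a line, spanned by a combination of $t_{\xi}$ and $t_{\eta}$ with both coefficients nonzero.

Call the pair an \textit{edge} of $\mu$ if this line is a basis line. Distinct pairs give distinct lines, so $\mu$ has at most $n$ edges. A pair whose difference is adapted is an edge.

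Order the weights of $V^{\omega_1}$ by $\ep_1 > \cdots > \ep_n > 0 > -\ep_n > \cdots > -\ep_1$. If the coordinates $i$ and $i+1$ of $\mu$ are nonzero with opposite signs, then $s_i$ transports $\mu$ by Lemma~\ref{transport}. So does $s_n$ in type $C$ when $p \neq n$. Each of these moves takes edges to edges and maps $X_{\mu}$ onto $X_{s_i\mu}$ preserving the order.

Consider type $B$, or type $C$ with $p=n$. We can use the moves to put all plus signs to the right of all minus signs. Consecutive nonnegative elements of $X_{\mu}$ then differ by simple roots, so they form edges. Putting the minus signs on the right does the same for the nonpositive elements. In type $C$, the pair $\{\pm\ep_n\}$ is also an edge. Hence the edges of every such $\mu$ are exactly the $n$ consecutive pairs of $X_{\mu}$.

In type $B$, every nonsimple positive root is the difference of a nonconsecutive pair for a suitable $\mu$, so Lemma~\ref{bound}(1) applies.

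In type $C$, the same holds for every nonsimple short positive root. By Lemma~\ref{bound}(3), it remains to show that $\theta = 2\ep_1$ is not adapted. Take $\mu = \ep_2 + \cdots + \ep_n$. The $n-1$ pairs $\{\ep_i, \ep_{i+1}\}$ are edges. The moves connect $\mu$ to $-\mu$, whose last consecutive pair $\{-\ep_2, -\ep_1\}$ is an edge. Hence $\{\ep_n, -\ep_1\}$ is the remaining edge of $\mu$, and $\{\pm\ep_1\}$ is not an edge.
\end{proof}

\begin{lem} \label{g2}
In type $G_2$, every $\lambda \succeq 2\omega_1$ is rigid.
\end{lem}

\begin{proof}
Set $V := V^{2\omega_1}$, so that $\Sym^2 V^{\omega_1} = V \oplus \C$. Let $x_{\nu} \in V^{\omega_1}$ be a vector of weight $\nu$. Write a short root $\mu$ as the sum $\xi + \eta$ of its two neighboring short roots. Then $V_{\mu}$ has basis $x_{\mu}x_0$, $x_{\xi}x_{\eta}$.

For $\beta \in \{\mu, \xi - \eta, \xi, \eta\}$, the space $\ell_{\mu}(\beta) := e_{-\beta}V_{\mu + \beta}$ is a line. The first two lines are spanned by $x_{\mu}x_0$ and $x_{\xi}x_{\eta}$, and the last two by combinations with both coefficients nonzero. The standard lift of $s_{\xi - \eta}$ fixes $x_{\mu}x_0$, negates $x_{\xi}x_{\eta}$, and exchanges the last two lines. Hence the four lines are distinct, and at most two are basis lines.

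For $\mu = 2\alpha_1 + \alpha_2$, the four roots are $\mu$, $\alpha_2$, $\alpha_1 + \alpha_2$, and $\alpha_1$. It follows that $\pm\alpha_1$ are the only adapted short roots.

For $\mu = \alpha_1 + \alpha_2$, the four roots are $\mu$, $s_1\alpha_2$, $2\alpha_1 + \alpha_2$, and $-\alpha_1$. The line $\ell_{\mu}(-\alpha_1)$ is a basis line. Since $\mu + \alpha_2$ is not a weight, so is $\ell_{\mu}(\mu) = \dot{s}_2\ell_{\alpha_1}(\alpha_1)$. Hence $s_1\alpha_2$ is not adapted.

By Lemma~\ref{inherit}(1), the first computation gives $\Sigma(\lambda) \subset \{\pm 1, \pm s_1\}$, and the second excludes $\pm s_1$.
\end{proof}

\begin{lem} \label{f4}
In type $F_4$, the weight $\omega_3$ is rigid.
\end{lem}

\begin{proof}
Recall that
\[\alpha_1 = \ep_2 - \ep_3, \quad \alpha_2 = \ep_3 - \ep_4, \quad \alpha_3 = \ep_4, \quad \alpha_4 = \tfrac12(\ep_1 - \ep_2 - \ep_3 - \ep_4),\]
and that $\omega_3 = \frac12(3\ep_1 + \ep_2 + \ep_3 + \ep_4)$ has squared length $3$. Let $D$ be the set of short roots $\alpha$ such that $e_{-\alpha}V \cap V_{\gamma}$ is based for every long root $\gamma$ orthogonal to $\alpha$. Then $\Sigma(\omega_3)$ preserves $D$. We first compute $D$.

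For $J = \{2,3,4\}$, the module $V_J$ is the representation $V^{\omega_2}$ of $C_3$, and $V_{\theta}$ is its zero weight space. Let $\gamma = u\theta$ with $u \in W^J$. Let $\gamma_1, \gamma_2, \gamma_3$ be the positive long roots orthogonal to $\gamma$, ordered so that $\frac12(\gamma_i - \gamma_{i+1})$ is a positive root. By Lemma~\ref{face} and Proposition~\ref{symplectic}, the root $\frac12(\pm\gamma_i \pm \gamma_j)$ gives a basis line in $V_{\gamma}$ if and only if $|i-j| = 1$.

The positive long roots form three orthogonal frames, ordered in the same way as
\[\ep_1 + \ep_a, \quad \ep_1 - \ep_a, \quad \ep_b + \ep_c, \quad \ep_b - \ep_c \qquad (\{a,b,c\} = \{2,3,4\}, \ b<c).\]
In each frame, a short root is half a signed sum of two members. It lies in $D$ if and only if those members are consecutive in all three frames. Hence
\[D = \pm\{\ep_1, \ep_2, \ep_3, \ep_4, \alpha_4\}.\]

Let $w \in \Sigma(\omega_3)$. Only $\pm\alpha_4$ are orthogonal to no element of $D$, so, replacing $w$ by $-w$ if necessary, we may assume that $w\alpha_4 = \alpha_4$. Then $w$ lies in the group $H$ of permutations of $-\ep_1, \ep_2, \ep_3, \ep_4$. We must show that $w=1$.

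We claim that if $v \in H$ fixes and transports $-\ep_1$, then $v = 1$. The extremal weight $-\ep_1 + \ep_2 + \ep_3$ is the highest weight of a copy of the adjoint representation of the Levi subalgebra of type $B_3$, whose zero weight space lies in $V_{-\ep_1}$. The spaces $e_{-v\alpha_i}V \cap V_{-\ep_1}$ are based for $i \leq 3$. Passing to the corresponding composition factor, as in the proof of Lemma~\ref{inherit}(2), we find that the coroot of $v\alpha_i$ spans a basis line. Thus $v\alpha_i \in \pm\Pi$ for $i \leq 3$, which forces $v = 1$.

By the claim, it suffices to show that $w$ fixes $-\ep_1$. Assume the contrary. By Lemma~\ref{transport}, $s_1$ transports $\ep_2$ and $\ep_3$, and $s_2$ transports $\ep_3$ and $\ep_4$. Hence any of $\ep_2, \ep_3, \ep_4$ can be transported to any other by an element of $\langle s_1, s_2 \rangle$.

Choose $j \geq 2$ with $w\ep_j \neq -\ep_1$, and choose $t \in \langle s_1, s_2 \rangle$ transporting $\ep_j$ to $w\ep_j$. Since $w$ moves $-\ep_1$, some $g \in \langle s_1, s_2 \rangle w$ transports $-\ep_1$ to $\ep_j$. Then $g^{-1}t^{-1}wg$ fixes and transports $-\ep_1$, so $w = t$. But $t$ fixes $-\ep_1$, a contradiction.
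\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
The weights of level one are the minuscule weights, the weight $\omega_1$ in types $B_n$ and $G_2$, all fundamental weights in type $C_n$, and the weight $\omega_4$ in type $F_4$. Among these and the multiples of cominuscule weights, those absent from the table are the minuscule weights, the weights $m\omega_1$ and $m\omega_n$ of $A_n$, the weight $\omega_1$ of $B_n$ and $G_2$, and the weight $\omega_3$ of $C_3$. All of them have one-dimensional weight spaces. The table follows from Propositions~\ref{comin}, \ref{quadric}, \ref{symplectic}, and~\ref{f4small}.

Now suppose that $\lambda = \sum_i l_i\omega_i$ neither has level one nor is a multiple of a cominuscule weight. We show that $\lambda$ is rigid, using Lemmas~\ref{spread}(2) and~\ref{zero}(1) without further mention.

\textit{Simply laced types.} It suffices to find a connected $J$ with $|J| \geq 2$ and $\lambda_J \succeq \theta_J$. If two coefficients of $\lambda$ are nonzero, take the path joining their nodes. Otherwise $\lambda = m\omega_i$, and the type is $D$ or $E$. If $i$ is not a leaf, it is node $2$ of a subdiagram of type $D_r$ with $r \geq 4$. If $i$ is a leaf, then the type is $E$ and $i$ is $2$, $1$, or $8$. Take the subdiagram $E_6$, $E_7$, or $E_8$, respectively.

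\textit{Type $B_n$, $n \geq 2$.} If $l_i > 0$ for some $1<i<n$, then $\lambda_J \succeq \theta_J$ for $J = \{i-1, \ldots, n\}$. If $l_n \geq 2$, the same holds for $J = \{n-1, n\}$. Otherwise $\lambda \succeq \omega_1 + \omega_n$, and Lemma~\ref{ends} applies.

\textit{Type $C_n$, $n \geq 3$.} Choose $i<n$ with $l_i > 0$, and set $J := \{i, \ldots, n\}$. If $l_i \geq 2$, then $\lambda_J \succeq \theta_J$. If $l_n > 0$, then $\lambda_J$ is rigid by Lemma~\ref{ends}.

Otherwise $\lambda \succeq \omega_i + \omega_j$ for some $j<n$ distinct from $i$, and the restriction of $\lambda$ to the path joining $i$ and $j$ is rigid. The short roots form an irreducible system of type $D_n$, and Lemma~\ref{spread}(1) applies to each of its subsystems of type $A_2$. Hence every $w \in \Sigma(\lambda)$ sends all short positive roots to roots of one sign, so $w \in \{\pm 1, \pm s_n\}$.

The representation $V^{\omega_i + \omega_j}$ has an extremal weight whose last two coordinates are $(2,0)$. It therefore contains the adjoint representation of the Levi subalgebra of type $C_2$. By Lemma~\ref{inherit}, the root $s_n\alpha_{n-1} = \ep_{n-1} + \ep_n$ is not adapted to $\lambda$, which excludes $\pm s_n$.

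\textit{Type $F_4$.} If $l_1 > 0$, then $\lambda \succeq \theta$. If $l_2 > 0$, the restriction of $\lambda$ to $B_3$ is rigid. If $l_3 + l_4 \geq 2$, its restriction to $C_3$ is rigid. Only $\omega_3$ remains, and Lemma~\ref{f4} applies.

\textit{Type $G_2$.} Either $\lambda \succeq \omega_2 = \theta$, or $\lambda \succeq 2\omega_1$ and Lemma~\ref{g2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coxeter}]
In rank one, all weight spaces are one-dimensional, so assume that $n \geq 2$. In each listed case, $\Sigma(\lambda)$ contains $s_1 \cdots s_n$.

A Coxeter element has order at least $3$, so it does not lie in $\{1, w_0\}$. In type $F_4$, it permutes the three orbits of Proposition~\ref{f4small} cyclically, so it does not lie in $\Sigma(\omega_4)$. In the row of type $B$, the group has exponent $2$. In every other row of the table not listed in the corollary, the group has exponent at most $4$, whereas the Coxeter number is at least $6$, except in type $E_6$, where the group has order $6$ and the Coxeter number is $12$.
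\end{proof}

\end{document}
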